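\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\setenumerate[1]{label=(\roman*)}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\HH}{\mathbb H}
\newcommand{\calS}{\mathcal S}\newcommand{\calL}{\mathcal L}\newcommand{\calH}{\mathcal H}
\newcommand{\pank}{\mathbb P^{1,\mathrm{an}}_k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\tr}{tr}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Stability of non-archimedean Kleinian groups]{Stability of non-archimedean Kleinian groups and the boundary of the Schottky space over $\Z$}
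\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely generated discrete subgroup of $\PGL_2(\C_p)$ contains a Schottky group of finite index. This comes from a stability theorem over an arbitrary non-archimedean field: small deformations of a finitely generated purely loxodromic group are faithful and preserve all translation lengths. The allowed size of the deformation depends only on the norms of the generators. In particular, every limit of Schottky representations over a fixed field is Schottky. Over fields with large value group, we find open sets of free purely loxodromic groups that are not Schottky. Finally, we show that the Schottky space over~$\Z$ satisfies an analogue of Sullivan's stability theorem and that, in rank at least~$3$, it violates the analogue of the Bers density theorem.
\end{abstract}

\maketitle
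\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Schottky groups uniformize all compact Riemann surfaces and, by the work of D.~Mumford \cite{Mum72}, all non-archimedean curves with split degenerate reduction. A basic problem is to locate them among the discrete groups. Over~$\C$ the answer is known. The Schottky representations of the free group $F_g$ form an open set whose boundary points are still discrete and faithful \cite{Chu68}. Some boundary groups are \emph{degenerate}: they are not Schottky, although all their non-trivial elements are loxodromic. D.~Sullivan \cite{Sul85} proved that Schottky representations are the only ones to remain faithful under all small deformations. The density conjecture of Bers, Sullivan and Thurston, settled by H.~Namazi and J.~Souto \cite{NS12} and by K.~Ohshika \cite{Ohs11}, implies that every discrete faithful representation of~$F_g$ is a limit of Schottky ones.

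Over a finite extension of $\Q_p$, a theorem of Y.~Ihara \cite{Iha66} shows that finitely generated torsion-free discrete groups are Schottky. His argument needs the valuation to be discrete, and this may fail even on a finitely generated subfield of~$\C_p$. Over such fields, uniformization is developed under the stronger assumption that the group is discontinuous \cite{GvdP80}. Our first result shows that over~$\C_p$ discreteness is enough. We call a subgroup of $\PGL_2(k)$ \emph{purely loxodromic} if all its non-trivial elements are loxodromic.

\begin{introthm}[Theorem~\ref{thm:tame} and Corollary~\ref{cor:Cp}]\label{intro:tame}
Let $k$ be the completed algebraic closure of a complete discretely valued field. Every finitely generated purely loxodromic subgroup of $\PGL_2(k)$ is a Schottky group. Every finitely generated discrete subgroup of $\PGL_2(\C_p)$ contains a Schottky group of finite index.
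\end{introthm}

Thus every such subgroup of $\PGL_2(\C_p)$ has a region of discontinuity whose quotient is a projective curve, and there are no degenerate groups over~$\C_p$. We deduce this from the following theorem, in which the field is arbitrary and the group need not be free. The norm of a matrix is the maximum of the absolute values of its entries.

\begin{introthm}[Theorem~\ref{thm:stable}]\label{intro:stable}
Let $k$ be a complete non-archimedean field and let $\Gamma\subset\PGL_2(k)$ be a purely loxodromic group generated by the classes of matrices $A_1,\dots,A_n$. Let $\rho\colon\Gamma\to\PGL_2(k)$ be a homomorphism sending $[A_i]$ to $[A_i(I+E_i)]$, where
\[\max_i\|E_i\|<\prod_{i=1}^n\frac{|\det A_i|}{\|A_i\|^2}.\]
Then $\rho$ is injective and, for every $\gamma\ne1$, the element $\rho(\gamma)$ is loxodromic and its multiplier has the same absolute value as that of~$\gamma$.
\end{introthm}

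For Schottky groups, stability under sufficiently small deformations is classical: one deforms the generators while keeping a Schottky figure. No figure is available here, and the bound does not involve the shortest translation length. As a consequence, Schottky representations form a closed subset of $\Hom(F_g,\PGL_2(k))$ (Corollary~\ref{cor:clopen}). Degenerate groups do exist over larger fields, and Theorem~\ref{intro:stable} forces them to be stable too.

\begin{introthm}[Theorem~\ref{thm:degenerate}]\label{intro:deg}
Let $k$ be a complete algebraically closed non-archimedean field with $|k^\times|=\R_{>0}$, and let $g\ge3$. There is a non-empty open subset of $\Hom(F_g,\PGL_2(k))$ consisting of faithful representations whose images are discrete, purely loxodromic and not Schottky.
\end{introthm}

Over these fields, both Sullivan's theorem and the density theorem fail. One may hope to restore them by letting the field and its absolute value vary. The framework for this was provided by J.~Poineau and D.~Turchetti \cite{PT22}, who constructed an open subset $\calS_g$ of the Berkovich space $\mathbb A^{3g-3,\mathrm{an}}_\Z$ parametrizing marked Schottky groups over all valued fields. It has since been used by N.-B.~Dang and V.~Mehmeti \cite{DM24} to study degenerations of complex groups. Let $\calL_g\supset\calS_g$ be the set of points at which all non-trivial words in the generators are loxodromic.

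\begin{introthm}[Theorems~\ref{thm:interior} and~\ref{thm:density}]
For $g\ge2$, the space $\calS_g$ is the interior of~$\calL_g$. For $g\ge3$ and every prime~$p$, there is a point of $\calL_g$ over the $p$-adic absolute value which defines a discrete faithful representation and does not belong to the closure of~$\calS_g$.
\end{introthm}

The main step is a statement about free actions of finitely generated groups on real trees: every element is represented by a word whose path follows the corresponding geodesic within an explicit distance. For free groups this is the bounded backtracking property, which goes back to D.~Cooper \cite{Coo87} and was established for real trees in \cite{BFH97,GJLL98,Gui98}. We give a direct proof for all finitely generated groups. It combines a depth function, modeled on R.~Skora's deformation of morphisms of trees (see \cite{GL07}), with an inequality of D.~Gaboriau, G.~Levitt and F.~Paulin \cite{GLP94}. The trees behind Theorem~\ref{intro:deg} are those found by Levitt \cite{Lev93}, and the passage from limits of trees to valuations follows J.~Morgan and P.~Shalen \cite{MS84}.

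Two questions are left open. We do not treat discrete groups containing non-loxodromic elements of infinite order, which occur when the residue field is not algebraic over a finite field. We also do not know whether Theorem~\ref{intro:tame} holds over the spherical completion of~$\C_p$.

\medbreak
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:trees} contains the results on real trees, and Section~\ref{sec:stab} the proofs of Theorems~\ref{intro:tame} and~\ref{intro:stable}. We construct degenerate groups in Section~\ref{sec:deg} and work over~$\Z$ in Section~\ref{sec:Z}.

\section{Kleinian groups over valued fields}\label{sec:prelim}

Throughout, $k$ is a complete non-archimedean valued field and $F_g$ is the free group with basis $e_1,\dots,e_g$.

\subsection{Metric structure}
Let $\HH_k\subset\pank$ be the set of boundary points $\eta_{a,r}$ of closed discs, with $a\in k$ and $r\in\R_{>0}$. It is a real tree for the path metric given by $d(\eta_{a,r},\eta_{a,s})=|\log(r/s)|$, and $\PGL_2(k)$ acts on it by isometries. Set $o:=\eta_{0,1}$. For $A\in\GL_2(k)$ with class~$\gamma$, reduction to diagonal form over the valuation ring gives
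\begin{equation}\label{eq:dist}
d(o,\gamma o)=\log\frac{\|A\|^2}{|\det A|}.
\end{equation}
The translation length of $\gamma$ is
\begin{equation}\label{eq:length}
\ell(\gamma):=\min_{y\in\HH_k}d(y,\gamma y)=\lim_{m\to\infty}\frac{d(o,\gamma^mo)}m=\log\max\Big(1,\frac{|\tr A|^2}{|\det A|}\Big).
\end{equation}
The element $\gamma$ is loxodromic exactly when $\ell(\gamma)>0$, and its multiplier then has absolute value $e^{-\ell(\gamma)}$. Hence a group is purely loxodromic if, and only if, it acts freely on~$\HH_k$.

For $0<r<1$, let $G_k(r)$ be the group of classes of matrices $I+E$ with $\|E\|\le r$. These groups form a basis of neighborhoods of the identity. Since they fix~$o$, purely loxodromic groups are discrete.

\subsection{Schottky groups}
As in \cite{PT22}, a \emph{Schottky group} is a finitely generated, free, discrete, purely loxodromic group that acts freely and properly on some non-empty invariant connected open subset of~$\pank$. A \emph{finite subtree} of a real tree is the convex hull of a finite set. We will use the following standard criterion.

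\begin{lemma}\label{lem:criterion}
A finitely generated subgroup $\Gamma$ of $\PGL_2(k)$ is Schottky if, and only if, there is $c>0$ such that $\ell(\gamma)\ge c$ for all $\gamma\in\Gamma-\{1\}$.
\end{lemma}
\begin{proof}
If $\Gamma$ is Schottky, the numbers $\ell(\gamma)$ are lengths of closed geodesics in the skeleton of the associated Mumford curve, which is a finite metric graph (see \cite{GvdP80,PT22}).

Conversely, let $\gamma_1,\dots,\gamma_n$ be generators. Set $K:=\bigcup_i[o,\gamma_io]$ and $T:=\Gamma K$. Only finitely many $\gamma$ satisfy $d(K,\gamma K)<c/3$. Otherwise, by compactness of~$K$, two distinct elements would send some point of $K$ to points at distance less than~$c$. Hence $T$ is a locally finite simplicial tree on which $\Gamma$ acts freely and properly, with finite quotient. In particular, $\Gamma$ is free. The closure $\overline T$ of $T$ in $\pank$ is obtained by adding its ends. The preimage of $T$ under the retraction $\pank\to\overline T$ is a connected invariant open set on which the action is free and proper.
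\end{proof}

\subsection{The Schottky space over $\Z$}
Let $g\ge2$. We denote by $U_g\subset\mathbb A_\Z^{3g-3,\mathrm{an}}$ the open set of Koebe coordinates of \cite[\S4.2]{PT22}. It parametrizes $g$-tuples of loxodromic transformations with distinct fixed points, such that the first has attracting point~$0$ and repelling point~$\infty$ and the second has attracting point~$1$. Each $x\in U_g$ gives a representation $\rho_x\colon F_g\to\PGL_2(\calH(x))$. For $w\in F_g$, the element $\rho_x(w)$ is the class of $A_w(x)$, where the entries of the matrix $A_w$ are polynomials with integer coefficients in the coordinates.

The space $\calS_g$ is the set of $x$ such that $\rho_x$ is faithful with Schottky image. It is open by \cite[Theorem~1]{PT22}. We set
\[\calL_g:=\{x\in U_g:\rho_x(w)\text{ is loxodromic for all }w\ne1\}.\]

\section{Free actions on real trees}\label{sec:trees}

We write $|B|$ for the Lebesgue measure of a subset $B$ of $\R$ or of a finite tree.

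\subsection{Forests of isometries}
The next lemma is a form of the inequality for independent generators in \cite[\S6]{GLP94}. We include its proof.

\begin{lemma}\label{lem:forest}
Let $V>0$. Let $\varphi_1,\dots,\varphi_N$ be isometries of~$\R$ and let $B_1,\dots,B_N$ be Borel subsets of $[0,V]$ with $\varphi_j(B_j)\subset[0,V]$. Consider the graph with vertex set $[0,V]$ and one edge from $z$ to $\varphi_j(z)$ for each pair $(j,z)$ with $z\in B_j$. If this graph has no cycle, then $\sum_j|B_j|\le V$.
\end{lemma}
\begin{proof}
The group $G$ generated by the $\varphi_j$ is virtually abelian. Given $\eps>0$, it therefore contains a non-empty finite set $\Phi$ such that $\#(\Phi\cap\varphi_j^{-1}\Phi)\ge(1-\eps)\#\Phi$ for all~$j$. For $z\in\R$ outside a countable set, the map $h\mapsto h(z)$ is injective on~$G$. The subgraph on the vertices $\Phi z\cap[0,V]$ is a finite forest, so it has no more edges than vertices:
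\[\sum_j\#\{h\in\Phi\cap\varphi_j^{-1}\Phi:h(z)\in B_j\}\le\#\{h\in\Phi:h(z)\in[0,V]\}.\]
Integrating over $z\in\R$ gives $(1-\eps)\sum_j|B_j|\le V$.
\end{proof}

\subsection{Depth}
Let $\Gamma$ be a group generated by non-trivial elements $\gamma_1,\dots,\gamma_n$ and acting freely by isometries on a real tree~$T$. Fix $o\in T$ and set
\[V:=\sum_{i=1}^nd(o,\gamma_io).\]
Let $X$ be the Cayley graph, in which the edge from $\gamma$ to $\gamma\gamma_i$ has length $d(o,\gamma_io)$. Let $f\colon X\to T$ be the equivariant map sending this edge isometrically onto $[\gamma o,\gamma\gamma_io]$. The quotient $\Gamma\backslash X$ is a rose of total length~$V$. By a \emph{path} in $X$ we mean a concatenation of finitely many isometrically parametrized segments, each contained in an edge.

For $a,b\in X$ with $f(a)=f(b)$, define the \emph{depth}
\[\delta(a,b):=\inf_c\ \max_s\ d\big(f(c(s)),f(a)\big),\]
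where $c$ runs through the paths from $a$ to~$b$. It is symmetric and $\Gamma$-invariant, and it vanishes on the diagonal. By concatenation of paths, on each fiber of~$f$ we have
\begin{equation}\label{eq:ultra}
\delta(a,b)\le\max\big(\delta(a,a'),\delta(a',b)\big).
\end{equation}

\begin{proposition}\label{prop:depth}
For all $a,b\in X$ with $f(a)=f(b)$, we have $\delta(a,b)\le V$.
\end{proposition}
\begin{proof}
Set $D:=\delta(a,b)$, which we may assume positive. Choose a path $c\colon[0,L]\to X$ from $a$ to~$b$ and set
\[P:=\{(s,t):0\le s\le t\le L,\ f(c(s))=f(c(t))\}.\]
The map $f\circ c$ is isometric on each piece of~$c$, and two segments of $T$ meet in a segment, possibly empty or reduced to a point. Hence $P$ is a finite union of points and closed segments of slope~$\pm1$. We measure length along these segments by the first coordinate. Write $\delta(s,t)$ for $\delta(c(s),c(t))$. Prolonging paths along~$c$ shows that, on~$P$,
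\begin{equation}\label{eq:lip}
|\delta(s,t)-\delta(s',t')|\le\max(|s-s'|,|t-t'|).
\end{equation}

We first show that $\delta$ takes every value $m\in(0,D]$ on~$P$. By compactness, we can choose $(s,t)\in P$ with $\delta(s,t)\ge m$ and $t-s$ minimal. We have $s<t$. Set $y:=f(c(s))$. By \eqref{eq:ultra} and minimality, $f\circ c$ does not take the value $y$ strictly between $s$ and~$t$. It therefore stays in one component of $T-\{y\}$, so it leaves $y$ and returns to $y$ along the same germ of segment. It follows that $(s+\eps,t-\eps)\in P$ for small $\eps>0$. This pair has depth less than~$m$, by minimality, and \eqref{eq:lip} gives $\delta(s,t)=m$.

Let $P'$ be the set of points of $P$ of positive depth that are lexicographically smallest in their fiber of~$\delta$. It is a Borel set, since its complement in $P$ is $\sigma$-compact. The function $\delta$ is injective on $P'$ and its image contains $(0,D]$. By \eqref{eq:lip}, the length of $P'$ is at least~$D$.

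Consider the graph with vertex set $\Gamma\backslash X$ and, for each $(s,t)\in P'$, one edge joining the images of $c(s)$ and~$c(t)$. We claim that it has no cycle. A cycle with distinct edges $p_1,\dots,p_r$ lifts to a sequence $x_0,\dots,x_r$ in~$X$, with $x_r=\gamma x_0$ for some $\gamma\in\Gamma$, such that
\[f(x_{i-1})=f(x_i)\quad\text{and}\quad\delta(x_{i-1},x_i)=\delta(p_i)\qquad(1\le i\le r).\]
The element $\gamma$ fixes $f(x_0)$, so $\gamma=1$ and $x_r=x_0$. The numbers $\delta(p_i)$ are positive and pairwise distinct, so the largest of them violates \eqref{eq:ultra}. This proves the claim.

Finally, lay the edges of the rose end to end in $[0,V]$, and discard the finitely many $(s,t)\in P'$ for which $c(s)$ or $c(t)$ is a vertex of~$X$. The rest of $P'$ splits into finitely many Borel sets, on each of which $s$ and $t$ stay in fixed pieces of~$c$. On such a set, the image of $c(t)$ is obtained from that of $c(s)$ by a fixed isometry of~$\R$. Lemma~\ref{lem:forest} now shows that $P'$ has length at most~$V$. Hence $D\le V$.
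\end{proof}

\subsection{Words that follow geodesics}

\begin{corollary}\label{cor:words}
Let $C>V$. Every $\gamma\in\Gamma$ can be written as a word $s_1\cdots s_m$ in the $\gamma_i^{\pm1}$ whose prefixes $u_j:=s_1\cdots s_j$ have the following property. For all $h\ge1$ and $0\le j_1\le\dots\le j_h\le m$,
\[d(o,u_{j_1}o)+d(u_{j_1}o,u_{j_2}o)+\dots+d(u_{j_h}o,\gamma o)\le d(o,\gamma o)+2hC.\]
\end{corollary}
\begin{proof}
Take a path $c$ from $1$ to $\gamma$ in~$X$. By keeping track of the farthest point of $[o,\gamma o]$ reached by $f\circ c$, we cut $c$ into finitely many subpaths of two kinds. Those of the first kind map to consecutive subsegments of $[o,\gamma o]$, traversed forwards. Those of the second kind map to loops based on $[o,\gamma o]$. By Proposition~\ref{prop:depth}, each subpath of the second kind can be replaced by one with the same endpoints whose image stays within distance $C$ of the base point of the loop.

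The successive vertices $u_0,\dots,u_m$ of the new path define a word. There are points $y_0,\dots,y_m$, in weakly increasing order along $[o,\gamma o]$, such that $d(u_jo,y_j)\le C$. The triangle inequality concludes the proof.
\end{proof}

\section{Structural stability}\label{sec:stab}

\subsection{Deformations of purely loxodromic groups}

\begin{theorem}\label{thm:stable}
Let $\Gamma\subset\PGL_2(k)$ be a purely loxodromic group generated by $\gamma_1,\dots,\gamma_n$. Set $V:=\sum_id(o,\gamma_io)$ and let $0<r<e^{-V}$. Let $\rho\colon\Gamma\to\PGL_2(k)$ be a homomorphism such that $\rho(\gamma_i)\in\gamma_iG_k(r)$ for all~$i$. Then, for every $\gamma\in\Gamma$,
\[d(o,\rho(\gamma)o)=d(o,\gamma o)\quad\text{and}\quad\ell(\rho(\gamma))=\ell(\gamma).\]
In particular, $\rho$ is injective and its image is purely loxodromic.
\end{theorem}
\begin{proof}
We may discard trivial generators. Choose $C>V$ with $re^C<1$. Lift $\gamma_i$ to a matrix $A_i$ and $\rho(\gamma_i)$ to $A_i(I+E_i)$, with $\|E_i\|\le r$. The inverse of the latter is $(I+E_i')A_i^{-1}$, with $\|E'_i\|\le r$.

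Write $\gamma$ as in Corollary~\ref{cor:words}, applied to the action on~$\HH_k$. Evaluating this word on the two families of lifts gives matrices $A$ and $A'$ representing $\gamma$ and~$\rho(\gamma)$. The product $A'$ is obtained from $A$ by inserting factors $I+E$, with $\|E\|\le r$, between the letters. Expanding it, we see that $A'-A$ is a finite sum of terms
\[W_0E^{(1)}W_1\cdots E^{(h)}W_h,\qquad h\ge1,\quad\|E^{(j)}\|\le r,\]
where $A=W_0\cdots W_h$ is a decomposition into consecutive subwords, possibly empty. By \eqref{eq:dist} and Corollary~\ref{cor:words},
\[\prod_{j=0}^h\|W_j\|=|\det A|^{1/2}\exp\Big(\frac12\sum_{j=0}^hd(o,W_jo)\Big)\le e^{hC}\|A\|.\]
Each term thus has norm at most $(re^C)^h\|A\|<\|A\|$, and the ultrametric inequality gives $\|A'\|=\|A\|$. We also have $|\det A'|=|\det A|$. The result follows from \eqref{eq:dist} and~\eqref{eq:length}.
\end{proof}

\begin{corollary}\label{cor:clopen}
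Let $\Gamma$ be a finitely generated group. The faithful representations with purely loxodromic image form an open and closed subset of $\Hom(\Gamma,\PGL_2(k))$, on which $\rho\mapsto\ell\circ\rho$ is locally constant. The faithful representations with Schottky image also form an open and closed subset.
\end{corollary}
\begin{proof}
The set $\{t\in k:|t|>1\}$ is closed, so being loxodromic is a closed condition by \eqref{eq:length}. Openness and local constancy come from Theorem~\ref{thm:stable}. By Lemma~\ref{lem:criterion}, being Schottky depends only on $\ell\circ\rho$.
\end{proof}

\subsection{Discrete subgroups of $\PGL_2(\C_p)$}
We use A.~Robinson's theorem \cite{Rob56} in the following form. Let $L$ be an algebraically closed, non-trivially valued, non-archimedean field. Consider a finite Boolean combination of conditions $P=0$ and $|P|\le|Q|$, where $P$ and $Q$ are polynomials over~$L$. If it has a solution in a valued extension of~$L$, then it has one in~$L$.

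\begin{theorem}\label{thm:tame}
Let $F$ be a complete field with a non-trivial discrete valuation and let $k$ be the completion of an algebraic closure~$\overline F$. Every finitely generated purely loxodromic subgroup $\Gamma$ of $\PGL_2(k)$ is a Schottky group.
\end{theorem}
\begin{proof}
Choose generators $\gamma_i$ and a radius $r\in|\overline F^\times|$ as in Theorem~\ref{thm:stable}. By density, each coset $\gamma_iG_k(r)$ contains an element of $\PGL_2(\overline F)$, so it is defined by inequalities with coefficients in~$\overline F$. By Noetherianity, the relations of $\Gamma$ amount to finitely many polynomial equations over~$\Z$ in the entries of lifts of the generators. The inclusion of $\Gamma$ solves all these conditions over~$k$. Robinson's theorem provides a homomorphism $\rho\colon\Gamma\to\PGL_2(\overline F)$ with $\rho(\gamma_i)\in\gamma_iG_k(r)$.

The image of $\rho$ lies in $\PGL_2(F')$ for a finite extension $F'$ of~$F$. By Theorem~\ref{thm:stable} and \eqref{eq:length}, all the numbers $\ell(\gamma)=\ell(\rho(\gamma))$ belong to the discrete group $\log|F'^\times|$. We conclude by Lemma~\ref{lem:criterion}.
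\end{proof}

\begin{corollary}\label{cor:Cp}
Every finitely generated discrete subgroup of $\PGL_2(\C_p)$ contains a Schottky group of finite index. If it is torsion-free, it is itself a Schottky group.
\end{corollary}
\begin{proof}
By Selberg's lemma, we may assume that the group is torsion-free. Let $\gamma$ be a non-loxodromic element. The ratio of its eigenvalues is a unit, whose residue in $\overline{\F}_p^\times$ has finite order~$N$. Putting $\gamma$ in Jordan form, we see that $\gamma^{Np^j}$ tends to~$1$. By discreteness, $\gamma$ has finite order, so $\gamma=1$. Theorem~\ref{thm:tame} applies.
\end{proof}

\section{Degenerate groups}\label{sec:deg}

\subsection{Levitt's trees}
For an action of $F_3$ on a real tree and a finite subtree~$K$, set
\[\Delta(K):=|K|-\sum_{i=1}^3|K\cap e_i^{-1}K|.\]

\begin{lemma}\label{lem:defect}
Assume that the translation lengths of the non-trivial elements of $F_3$ have a positive lower bound. Then $\Delta(K)>0$ whenever $|K|>0$.
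\end{lemma}
\begin{proof}
As in Lemma~\ref{lem:criterion}, only finitely many translates of $K$ meet~$K$. For $z\in K$, let $n(z)$ be the cardinality of $F_3z\cap K$ and let $v(z)$ be the number of $i$ such that $e_iz\in K$. The set $F_3z\cap K$ spans a subforest of the Cayley tree, so the sum of $v$ over it is at most $n(z)-1$. Averaging over these finite sets does not change integrals, since the action preserves lengths. Hence
\[\sum_i|K\cap e_i^{-1}K|=\int_Kv\le\int_K\Big(1-\frac1n\Big)<|K|.\qedhere\]
\end{proof}

We will use the following known result.

\begin{theorem}\label{thm:levitt}
There is a minimal free action of $F_3$ on a real tree $T$ with the following properties.
\begin{enumerate}
\item For each $Q\in T$, there are minimal free actions on simplicial metric trees $T_m$ and points $Q_m\in T_m$ such that $d(Q_m,wQ_m)\to d(Q,wQ)$ for all $w\in F_3$.
\item There are finitely many orbits of branch points, and each branch point has finite valence.
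\item There is a finite subtree $K_0$ of positive length, meeting each $e_iK_0$, such that every finite subtree $K\supset K_0$ satisfies $\Delta(K)=0$.
\item For $K$ as in (iii), let $j$ be an isometric embedding of $K$ into a real tree $T'$ with an action of~$F_3$. If $j(e_iz)=e_ij(z)$ for all $i$ and all $z\in K\cap e_i^{-1}K$, then $j$ extends to an equivariant map $T\to T'$.
\end{enumerate}
\end{theorem}

Any minimal free action that is geometric and has dense orbits will do. Such actions are constructed in \cite{Lev93}; see also \cite{HM07}. Property (iv) expresses that the action is geometric, and (ii) follows from the bound on the branching index; both are in \cite{GL95}. Property (iii) is the formula for independent generators of \cite[\S6]{GLP94}. Property (i) holds because free actions lie in the closure of outer space \cite{CL95,BF94,Gui98}, where convergence of translation lengths agrees with equivariant Gromov convergence \cite{Pau89}.

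\subsection{Realization in the Berkovich line}
Assume that $k$ is algebraically closed and that $|k^\times|=\R_{>0}$. Every point of $\HH_k$ then has infinite valence, every finite tree embeds isometrically in~$\HH_k$, and $\PGL_2(k)$ acts transitively on oriented segments of any given length.

\begin{proposition}\label{prop:realize}
Let $T$ be as in Theorem~\ref{thm:levitt}. There are a representation $\rho\colon F_3\to\PGL_2(k)$ and a $\rho$-equivariant isometric embedding $T\to\HH_k$.
\end{proposition}
\begin{proof}
Fix $Q\in T$, and let $(T_m,Q_m)$ be as in (i). We first embed~$T_m$. Cutting the quotient graph at the midpoints of the edges outside a spanning tree gives a finite fundamental subtree, whose six leaves are paired by a basis of~$F_3$. Embed a small neighborhood of this subtree in~$\HH_k$, and choose M\"obius transformations realizing the three pairings near the leaves. The resulting equivariant map $T_m\to\HH_k$ is locally isometric, hence is an isometric embedding. After conjugation, it sends $Q_m$ to~$o$.

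Lift the images of $e_1,e_2,e_3$ under these representations to $\SL_2(k)$. By \eqref{eq:dist}, their entries are bounded independently of~$m$. They thus have an accumulation point $z$ in the Berkovich analytification of $\SL_2^3$. This point gives a representation $w\mapsto B_w$ into $\SL_2(\calH(z))$ such that $2\log\|B_w\|=d(Q,wQ)$ for all~$w$. Since $|k^\times|=\R_{>0}$, Robinson's theorem applies to any finite set of these equalities. For every finite $W\subset F_3$, there is therefore a representation $\rho$ over~$k$ such that
\begin{equation}\label{eq:finite}
d(\rho(u)o,\rho(v)o)=d(uQ,vQ)\qquad(u,v\in W).
\end{equation}

By minimality, $T$ has no leaves and is the convex hull of the orbit of~$Q$. Moreover, every segment of $T$ is covered by finitely many translates of~$K_0$. Using (ii), choose a finite set $W_0$ such that the convex hull $K$ of $W_0Q$ has two properties: it contains $K_0$ and has no leaf in~$K_0$; and it contains a germ of every direction at some representative of each orbit of branch points. Any two germs of segments issuing from a point of $T$ then lie in a common translate of~$K$.

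Apply \eqref{eq:finite} with $W:=W_0\cup\bigcup_ie_iW_0$. The map $uQ\mapsto\rho(u)o$ extends to an isometric embedding $j$ of the convex hull of~$WQ$. The maps $j\circ e_i$ and $\rho(e_i)\circ j$ agree on~$W_0Q$, hence on~$K$. By (iv), the restriction of $j$ to $K$ extends to an equivariant map $T\to\HH_k$. This map is piecewise isometric on each segment and, by the choice of~$K$, never identifies two directions at a point. It is therefore an isometric embedding.
\end{proof}

\begin{theorem}\label{thm:degenerate}
For $g\ge3$, the representation of Proposition~\ref{prop:realize} extends to a faithful representation of $F_g$ with purely loxodromic image. All sufficiently close representations are faithful, and their images are discrete, purely loxodromic and not Schottky.
\end{theorem}
\begin{proof}
Identify $T$ with its image in~$\HH_k$. Since $F_3$ acts freely on~$T$, the representation is faithful and its image $\Gamma$ is purely loxodromic. By (iii) and Lemma~\ref{lem:defect}, the group $\Gamma$ contains non-trivial elements of arbitrarily small translation length.

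Assume that $g>3$. Choose $y\in T$ and an open disc $D$ with boundary point $y$ that does not meet~$T$. Its translates are pairwise disjoint, because $\gamma D$ retracts to the point $\gamma y$ of~$T$. Choose a closed disc $B\subset D$ and a Schottky group $\Gamma'$ of rank $g-3$ with a Schottky figure inside~$B$. Non-trivial elements of $\Gamma'$ send $\pank-B$ into~$B$, and non-trivial elements of $\Gamma$ send $B$ into $\pank-B$. Consequently, an alternating product $\gamma_1\gamma_1'\cdots\gamma_m\gamma_m'$ of non-trivial elements sends the open disc $\pank-B$ into its closed subdisc $\gamma_1B$, and so is loxodromic. Every element of $\Gamma*\Gamma'\simeq F_g$ is conjugate to such a product or to an element of a factor. This gives the required extension.

By Theorem~\ref{thm:stable}, nearby representations have the same translation lengths. They are thus faithful and purely loxodromic, hence discrete, and Lemma~\ref{lem:criterion} shows that they are not Schottky.
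\end{proof}

\section{Stability and density over $\Z$}\label{sec:Z}

\subsection{The interior of $\calL_g$}

\begin{theorem}\label{thm:interior}
For $g\ge2$, the interior of $\calL_g$ is $\calS_g$.
\end{theorem}
\begin{proof}
The set $\calS_g$ is open and contained in~$\calL_g$. Let $x$ be an interior point of~$\calL_g$. If $x$ is archimedean, all complex representations near $\rho_x$ are faithful. By Sullivan's theorem \cite{Sul85}, the image of $\rho_x$ is convex cocompact. Being free, it is a Schottky group \cite{Mas67}.

Assume that $x$ is non-archimedean and lies over $a\in\mathcal M(\Z)$. Set $F:=\calH(a)$ if $a$ is a $p$-adic absolute value, and $F:=\calH(a)(\!(t)\!)$ otherwise. Lift $x$ to the affine space over~$F$, and choose a strictly $F$-affinoid neighborhood $Y$ of the lift that maps into~$\calL_g$. For $w\ne1$, the function
\[h_w:=\frac{\det A_w}{(\tr A_w)^2}\]
is analytic on $Y$ and satisfies $|h_w|<1$ everywhere. Its maximum is attained on the Shilov boundary of~$Y$, which is finite \cite[\S2.4]{Ber90}. By Noether normalization, the completed residue fields of these boundary points are discretely valued. Hence there is $c>0$, independent of~$w$, such that $|h_w|\le e^{-c}$ on~$Y$. By \eqref{eq:length}, we get $\ell(\rho_x(w))\ge c$, and Lemma~\ref{lem:criterion} shows that $x\in\calS_g$.
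\end{proof}

\subsection{The closure of $\calS_g$}
Neighborhoods over $\Z$ contain points with different absolute values, so Theorem~\ref{thm:degenerate} does not by itself prevent a degenerate group from being a limit of Schottky groups. We need the following observation.

\begin{lemma}\label{lem:persist}
Let $x\in U_g$ be a non-archimedean point such that the residue field of $\calH(x)$ is algebraic over~$\F_p$. Let $P,Q$ be polynomials over $\Z$ with $|P(x)|=|Q(x)|\ne0$. Then $|P|=|Q|$ on a neighborhood of $x$ consisting of non-archimedean points.
\end{lemma}
\begin{proof}
The residue of $P(x)/Q(x)$ has finite order~$N$. The open set defined by $|p|<1$ and $|P^N-Q^N|<|Q^N|$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:density}
Let $g\ge3$ and let $p$ be a prime number. There is a point $x\in\calL_g$ over the $p$-adic absolute value such that $\rho_x$ is discrete and faithful and $x$ is not in the closure of~$\calS_g$.
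\end{theorem}
\begin{proof}
Let $k$ be a complete algebraically closed extension of $\Q_p$ with value group $\R_{>0}$ and residue field~$\overline{\F}_p$ (see \cite{Poo93}). Take the representation of Theorem~\ref{thm:degenerate}. No two generators share a fixed point, since they generate a non-solvable group. After conjugation, the representation therefore defines a point $x\in\calL_g$ with $\calH(x)\subset k$, and $\rho_x$ is discrete and faithful. The point $o$ lies on the axis of $\rho_x(e_1)$, hence on the embedded tree~$T$.

Choose a finite set $W_0\subset F_3$ such that the convex hull of $\rho_x(W_0)o$ contains~$K_0$. For a non-archimedean point $y\in U_g$, let $K_y$ be the convex hull of $\rho_y(W_0)o$. We have $|K_x|>0$ and $\Delta(K_x)=0$. By Lemmas~\ref{lem:criterion} and~\ref{lem:defect}, it is enough to show that both properties hold for all $y$ near~$x$.

Set $W:=W_0\cup\bigcup_ie_i^{-1}W_0$ and, for $u,v\in W$, set $d_{u,v}(y):=d(\rho_y(u)o,\rho_y(v)o)$. By Lemma~\ref{lem:persist}, an entry of $A_{u^{-1}v}$ that has maximal absolute value at $x$ keeps this property near~$x$. By \eqref{eq:dist}, the function $d_{u,v}$ is thus locally of the form $\log|P/Q|$, with $P,Q$ integer polynomials not vanishing at~$x$. Applying Lemma~\ref{lem:persist} again, we find that any integer linear combination of the $d_{u,v}$ that vanishes at $x$ vanishes near~$x$. Those that do not vanish at $x$ keep their sign, by continuity.

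The combinatorial type of the labeled tree spanned by $\rho_y(W)o$ is determined by the signs of the finitely many expressions
\[d_{u,v}+d_{u',v'}-d_{u,u'}-d_{v,v'}\qquad(u,v,u',v'\in W),\]
so it is constant near~$x$. For a fixed type, twice the length of each edge is a fixed integer linear combination of the~$d_{u,v}$. The trees $K_y$ and $K_y\cap\rho_y(e_i)^{-1}K_y$ are unions of edges and vertices determined by the type. Hence $2\Delta(K_y)$ is a fixed integer linear combination of the $d_{u,v}(y)$. It vanishes at~$x$, and so it vanishes near~$x$, where we also have $|K_y|>0$. This neighborhood does not meet~$\calS_g$.
\end{proof}

\end{document}
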